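\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\newcommand{\oE}{\overline{\bf E}}
\newcommand{\uE}{\underline{\bf E}}
\newcommand{\oP}{\overline{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title{\bf Optimal rates for Prokhorov distance\\ under sublinear expectations\\ and strong approximation of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
Zhou, Sakhanenko and Guo estimated the Prokhorov distance in the functional CLT under sublinear expectations in terms of moments of order $p\in[2,3]$. We prove their estimate for all $p\ge2$, with optimal dependence on $n$ and on $p$, and obtain the optimal rate $\log n/\sqrt n$ under an exponential moment. The main tool is a Koml\'os--Major--Tusn\'ady theorem for martingales. We also show that the exact rate in the one-dimensional CLT under a third moment is $\log n/\sqrt n$.

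\section{Introduction}

{\bf 1.1.} Let $W_n$ be the normalized sum of $n$ classical i.i.d. random variables $X_i$ with mean $0$ and variance $1$, and let $Z\sim N(0,1)$. The accuracy of the central limit theorem (CLT) can be measured by the Prokhorov distance
$$\pi(W_n,Z)=\inf\big\{\varepsilon>0:\ \PP(W_n\in A)-\PP(Z\in A^\varepsilon)\le\varepsilon\ \text{ for all Borel } A\big\},$$
where $A^\varepsilon$ is the open $\varepsilon$-neighborhood of $A$. Yurinskii \cite{Y} proved that it is at most $C\E|X_1|^3/\sqrt n$.

{\bf 1.2.} The functional CLT compares the broken line $S_n$ of normalized partial sums with a Wiener process $B$. Let $\Pi(S_n,B)$ be their Prokhorov distance in $\mathbb C[0,1]$ with the uniform norm. Its study goes back to Prokhorov \cite{P}. The estimate
\begin{equation}\label{class}
\Pi(S_n,B)\le C(p)\,(\E|X_1|^p)^{1/(p+1)}\,n^{-(p-2)/(2p+2)}
\end{equation}
is due to Borovkov \cite{B} for $p\le3$ and to Sakhanenko \cite{S89,S06} for all $p\ge2$, and it cannot be improved. Under an exponential moment the rate is $\log n/\sqrt n$, by the theorem of Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT}; see \cite{S84} for non-identically distributed summands.

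{\bf 1.3.} Following Peng \cite{Pe}, let $\oE$ be a sublinear expectation, that is, a monotone, subadditive, positively homogeneous and constant preserving functional on a linear space $\mathcal H$ of random variables. Put $\uE X=-\oE[-X]$ and $\vec X_k=(X_1,\dots,X_k)$. We suppose that $X_1,X_2,\dots$ are i.i.d. with $X_0$. Thus bounded continuous functions of $X_0$ and of $\vec X_k$ belong to $\mathcal H$, and for each such function $\psi$
\begin{equation}\label{iid}
\oE\psi(\vec X_k)=\oE\big[\oE\psi(\vec x,X_0)\big|_{\vec x=\vec X_{k-1}}\big].
\end{equation}
As in \cite{ZSG}, we assume throughout that $X_0,X_0^2\in\mathcal H$, we write
$$\underline\mu=\uE X_0,\quad\overline\mu=\oE X_0,\quad
\underline\sigma^2(\mu)=\uE(X_0-\mu)^2,\quad\overline\sigma^2(\mu)=\oE(X_0-\mu)^2,$$
and we require that
\begin{equation}\label{stand}
0<\underline\sigma:=\inf_{\mu\in[\underline\mu,\overline\mu]}\underline\sigma(\mu)
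\le\overline\sigma:=\sup_{\mu\in[\underline\mu,\overline\mu]}\overline\sigma(\mu)<\infty.
\end{equation}

{\bf 1.4.} With constant normalization the limit in the CLT is Peng's $G$-normal law. Fang, Peng, Shao and Song \cite{FPSS} found that the ordinary normal law returns if every summand is centered and scaled by suitable functions of the previous ones. Zhou, Sakhanenko and Guo \cite{ZSG} used such normalizations to define Prokhorov distances $\overline\Pi$ and $\overline\pi$. For $\overline\Pi$ they proved the analog of (\ref{class}) when $2\le p\le3$, so their best rate is $n^{-1/8}$. For $\overline\pi$ they obtained $n^{-1/4}$ and left open whether Yurinskii's rate holds.

{\bf 1.5.} In this paper we remove the restriction $p\le3$, reach the KMT rate, and find the exact order of $\overline\pi$.

The classical theorems do not apply, because under (\ref{iid}) the law of each summand may depend on the past in an arbitrary way. The problem is therefore one about martingales. For general martingales the rates known to us come from Skorokhod embedding \cite{St,HH,CMV} and are no better than $n^{-1/4}$, which is the limit of that method \cite{K}. The recent estimate of Li, Liang and Zhang \cite{LLZ} also uses this embedding. It contains the exponent from (\ref{class}), with a logarithmic factor, together with a term slower than $n^{-1/4}$. KMT rates under dependence, as in \cite{BLW}, require the influence of the remote past to decay. We prove a KMT theorem for martingales with no assumption of this kind.

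The proof replaces the summands one at a time, starting from the last, as in the Lindeberg method of \ref{ZSGnote}. Each replacement is paid for by a small deformation of the Wiener process that has already been substituted for the later summands. The deformation has size about $1/t$ at distance $t$, and the sum of these errors gives the logarithm.

{\bf 1.6.} Section 2 states the results and Section 3 contains three lemmas. The functional estimates are proved in Section 4 and the one-dimensional ones in Section 5.

\section{Main results}

{\bf 2.1. Notation.} The letters $C,c$ denote positive absolute constants, which may change from line to line. For $Y\notin\mathcal H$ put $\oE Y=\inf\{\oE X:X\in\mathcal H,\ X\ge Y\}$. This extension is monotone, subadditive and positively homogeneous. Let
$$\xi_0(\mu)=\frac{X_0-\mu}{\underline\sigma(\mu)},\quad
\gamma_p(y)=\sup_\mu\oE\big[|\xi_0(\mu)|^p\wedge y^{p-2}\xi_0^2(\mu)\big],\quad
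\gamma_p=\sup_\mu\oE|\xi_0(\mu)|^p,$$
with suprema over $[\underline\mu,\overline\mu]$. The function $\gamma_p(y)$ is finite, non-decreasing in $y$, and at most $\gamma_p$.

A \emph{normalization} is a sequence of pairs $(\mu_k,\sigma_k)$, $k\le n$, of continuous functions of $\vec X_{k-1}$ with $\underline\mu\le\mu_k\le\overline\mu$ and $\underline\sigma(\mu_k)\le\sigma_k\le\overline\sigma(\mu_k)$. Put
$$\zeta_k=(X_k-\mu_k)/\sigma_k,\qquad W_{k,n}=(\zeta_1+\dots+\zeta_k)/\sqrt n,$$
and let $S_n$ be the broken line with vertices $(k/n,W_{k,n})$, $0\le k\le n$. The normalization is \emph{Markov} if $\mu_k,\sigma_k$ are continuous functions of $W_{k-1,n}$. The upper probability $\oP$ of an event is the infimum of $\oE\psi(\vec X_n)$ over all $\psi(\vec X_n)\in\mathcal H$ majorizing its indicator. The distance introduced in \cite{ZSG} is
$$\overline\Pi(S_n,B)=\inf\Big\{\varepsilon>0:\ \sup_{D\subset\mathbb C[0,1]}\big[\inf\oP(S_n\in D)-\PP(B\in D^\varepsilon)\big]\le\varepsilon\Big\},$$
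where the inner infimum is over normalizations. The distance $\overline\pi(W_{n,n},Z)$ is defined in the same way, with sets $A\subset\R$ and Markov normalizations.

\medskip\noindent{\bf 2.2. Estimates in functional CLT.}
\begin{thm}\label{T1}
For all $p\ge2$, $n\ge1$, $\varepsilon>0$ and $D\subset\mathbb C[0,1]$ there is a normalization such that
$$\oP(S_n\in D)-\PP(B\in D^\varepsilon)\le\frac{(Cp)^p\,\gamma_p(\varepsilon\sqrt n)}{n^{(p-2)/2}\,\varepsilon^p}.$$
\end{thm}

\begin{thm}\label{T2}
Let $\lambda>0$ satisfy
\begin{equation}\label{sakh}
\lambda\sup_\mu\oE\big[|\xi_0(\mu)|^3e^{\lambda|\xi_0(\mu)|}\big]\le1.
\end{equation}
For all $n\ge1$, $x\ge1$ and $D\subset\mathbb C[0,1]$ there is a normalization such that
$$\oP(S_n\in D)-\PP(B\in D^\varepsilon)\le\lambda^2ne^{-x},\qquad\varepsilon=Cx/(\lambda\sqrt n).$$
\end{thm}

Condition (\ref{sakh}) is modeled on that of \cite{S84}. It holds for some $\lambda$ whenever $\oE e^{a|X_0|}<\infty$ for some $a>0$.

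\begin{cor}\label{C1}
For all $p\ge2$ and $n\ge1$,
\begin{equation}\label{Pi1}
\overline\Pi(S_n,B)\le Cp\,\big(\gamma_p(\sqrt n)\big)^{1/(p+1)}\,n^{-(p-2)/(2p+2)}.
\end{equation}
Under (\ref{sakh}),
\begin{equation}\label{Pi2}
\overline\Pi(S_n,B)\le C\,\frac{\log(2+\lambda\sqrt n)}{\lambda\sqrt n}.
\end{equation}
\end{cor}

\begin{rem}\label{R1}
The power of $n$ in (\ref{Pi1}) is optimal for every $p$, the factor $p$ cannot be replaced by $o(p)$, and the logarithm in (\ref{Pi2}) is necessary; see 4.7. For $p\le3$ the estimates of \cite{ZSG} have numerical constants. We do not compute ours.
\end{rem}

\noindent{\bf 2.3. Estimates in one-dimensional CLT.}
\begin{thm}\label{T3}
Let $\gamma_3<\infty$. For all $n\ge1$ and $A\subset\R$ there is a Markov normalization such that
$$\oP(W_{n,n}\in A)-\PP(Z\in A^\varepsilon)\le C\gamma_3/\sqrt n,\qquad\varepsilon=C\gamma_3\log(n+1)/\sqrt n.$$
In particular, $\overline\pi(W_{n,n},Z)\le C\gamma_3\log(n+1)/\sqrt n$. There is a sublinear expectation space with $|X_0|\le2$ and $\underline\sigma=\overline\sigma=1$ in which $\overline\pi(W_{n,n},Z)\ge c\log n/\sqrt n$ for all large $n$.
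\end{thm}

So Yurinskii's estimate fails under sublinear expectations, by exactly one logarithm. For martingales the same order is known in the Kolmogorov distance \cite{Bo,EO}, which is weaker here.

\medskip\noindent{\bf 2.4. Estimates for martingales.}
Let $\xi_1,\dots,\xi_n$ be classical square integrable martingale differences with respect to $(\mathcal F_k)$. Write $\E_k=\E(\,\cdot\,|\mathcal F_k)$ and
$$v_k=\E_{k-1}\xi_k^2,\qquad V_k=v_1+\dots+v_k,\qquad M_k=\xi_1+\dots+\xi_k.$$
Let $M(t)$ be the broken line with vertices $(V_k,M_k)$, $0\le k\le n$. It is well defined, since $\xi_k=0$ a.s. on $\{v_k=0\}$. Suppose that $V_n\le T$ a.s. for a constant $T$.

\begin{thm}\label{T4}
Suppose that, for some $\lambda>0$,
\begin{equation}\label{H}
\E_{k-1}\big[\xi_k^2e^{\lambda|\xi_k|}\big]\le2v_k\quad\text{a.s.},\qquad k=1,\dots,n.
\end{equation}
Then on an extension of the probability space there is a Wiener process $B$ such that
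$$\PP\Big(\sup_{t\le V_n}|M(t)-B(t)|>Cx/\lambda\Big)\le\lambda^2Te^{-x}\qquad\text{for all }x\ge1.$$
\end{thm}

\begin{cor}\label{C2}
Let $p\ge2$ and $y,\delta>0$. Instead of (\ref{H}), suppose that $\E_{k-1}\big[|\xi_k/y|^p\wedge|\xi_k/y|^2\big]\le\delta v_k$ a.s. for all $k$. Then there is a Wiener process $B$, on an extension of the probability space, such that
$$\PP\Big(\sup_{t\le V_n}|M(t)-B(t)|>Cpy\Big)\le T\delta.$$
\end{cor}

The variances $v_k$ may be random. Unlike in Skorokhod embedding, the times $V_k$ need not be stopping times for $B$.

\section{Main lemmas}

{\bf 3.1. Replacing one summand.}
Let $\nu$ be a law with mean $0$, variance $1$ and $\int e^{|z|}\nu(dz)\le2e$. For $0<u<1$ and $y\in\R$ put
$$\psi(z)=\frac{yz-uz^2/2}{1-u},\qquad
a(u,y)=\frac{\int ze^{\psi(z)}\nu(dz)}{\int e^{\psi(z)}\nu(dz)},\qquad
b(u,y)=\frac{a(u,y)-y}{1-u}.$$
The function $b$ is F\"ollmer's drift \cite{F}, which was applied to the CLT in \cite{EMZ}. We use it after inverting time.

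\begin{lem}\label{L1}
Let $U(t)$, $t\ge1$, be a Brownian motion whose initial value $U(1)$ has law $\nu$, and let
\begin{equation}\label{Delta}
\Delta(t)=-t\int_t^\infty b\Big(\frac1s,\frac{U(s)}s\Big)\frac{ds}{s^2},\qquad t\ge1.
\end{equation}
Then $U+\Delta$ has the law of a standard Wiener process restricted to $[1,\infty)$. Moreover,
\begin{equation}\label{drift}
|b(u,y)|\le C(u+y^2)\qquad\text{if }u\le1/4,\ |y|\le1/4.
\end{equation}
\end{lem}
{\bf Proof.} Put $Y(u)=uU(1/u)$ for $0<u\le1$, and $Y(0)=0$. Given $U(1)=z$, the process $Y$ is Gaussian with mean $uz$ and covariance $u(1-u')$ for $u\le u'$. So it is a Brownian bridge from $0$ to $z$, and
$$Y(u)-\int_0^u\frac{U(1)-Y(w)}{1-w}\,dw$$
is a Wiener process in the filtration generated by $U(1)$ and $Y$. The integral converges absolutely in $L^1$ up to $u=1$, because $\E|U(1)-Y(w)|\le C\sqrt{1-w}$.

Given $Y(w)$, the path of the bridge before time $w$ has a law that does not depend on $z$. Bayes' formula therefore gives $\E[U(1)\,|\,Y(w'),\,w'\le w]=a(w,Y(w))$. Projecting on the filtration of $Y$, we find that
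$$\widehat Y(u)=Y(u)-\int_0^ub(w,Y(w))\,dw$$
is a continuous martingale with quadratic variation $u$, hence a Wiener process on $[0,1]$. Since $U(t)+\Delta(t)=t\widehat Y(1/t)$, the first assertion follows by time inversion.

For (\ref{drift}), put $y'=y/(1-u)$ and $u'=u/(1-u)$. Both are at most $1/3$ in absolute value, so
$$|e^{\psi(z)}-1-y'z|\le(y'^2+u')z^2e^{|z|/3}.$$
Thus the numerator of $a(u,y)$ is $y+O(u+y^2)$. The denominator is $1+O(u+y^2)$, and it is at least $e^{-u'/2}$ by Jensen's inequality. Hence $a(u,y)=y+O(u+y^2)$. \qed

\medskip\noindent{\bf 3.2. A Gaussian estimate.}
For a Wiener process $B$ and integers $q\ge0$, $N\ge2$ let
$$\omega_q(r)=\max_{t\ge0,\ |t-q|\le r}|B(t)-B(q)|,\qquad
Q_q=\int_1^\infty\omega_q^2(2s)\,\frac{(s\wedge N)^2}{s^4}\,ds.$$

\begin{lem}\label{L2}
$\E e^{cQ_q}\le N^C$.
\end{lem}
{\bf Proof.} Let $R_0=\omega_q(1)$. For $l\ge1$ let $2^{l/2}R_l$ be the sum of the oscillations of $B$ over the (at most two) intervals forming $\{t\ge0:2^{l-1}\le|t-q|\le2^l\}$. The $R_l$ are independent and $\E e^{cR_l^2}\le2$. By the Cauchy inequality,
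$$2^{-j}\omega_q^2(2^j)\le\Big(\sum_{l\le j}2^{(l-j)/2}R_l\Big)^2\le C\sum_{l\le j}2^{(l-j)/2}R_l^2.$$
The weights $w_j=1\wedge N^24^{-j}$ are non-increasing, so
$$Q_q\le C\sum_{j\ge0}w_j2^{-j}\omega_q^2(2^j)\le C\sum_{l\ge0}w_lR_l^2.$$
Finally, $\E e^{cw_lR_l^2}\le2^{w_l}$ by Jensen's inequality, and $\sum w_l\le C\log N$. \qed

\medskip\noindent{\bf 3.3. Reduction to martingales.}
Let $\phi\ge0$ be an even continuous function, non-decreasing on $[0,\infty)$, and let $g$ be a number with
\begin{equation}\label{slater}
g>\phi(1),\qquad g\ge\sup_\mu\oE\phi(\xi_0(\mu)).
\end{equation}
Denote by $\mathcal N$ the class of martingale difference sequences $\vec\xi_n$ that take finitely many values and satisfy $v_k=1$ and $\E_{k-1}\phi(\xi_k)\le g$.

The next proof combines the duality between martingale and pathwise inequalities (compare \cite{BN}) with the continuous choice of $\mu_k,\sigma_k$ devised in \cite{ZSG}.

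\begin{lem}\label{L3}
For every Lipschitz function $f:\R^n\to[0,1]$ and every $\rho>0$ there is a normalization such that
$$\oE f(\vec\zeta_n)\le\sup_{\mathcal N}\E f(\vec\xi_n)+\rho.$$
If $f$ depends only on the sum of its arguments, the normalization can be taken Markov.
\end{lem}
{\bf Proof.} Put $f_n=f$ and $f_{k-1}(\vec z)=\sup_\nu\int f_k(\vec z,w)\nu(dw)$. The supremum is over finitely supported laws with mean $0$, variance $1$ and $\int\phi\,d\nu\le g$. All $f_k$ are Lipschitz, with values in $[0,1]$. Choosing nearly optimal laws successively, each time at finitely many points $\vec z$, we see that $f_0\le\sup_{\mathcal N}\E f(\vec\xi_n)$.

Fix $k$ and $\vec z$. Let $F(c_1,c_2,c_3)$ be the supremum of $\int f_k(\vec z,w)\nu(dw)$ over finitely supported laws with
$$\int w\,d\nu=c_1,\qquad\int w^2d\nu=1+c_2,\qquad\int\phi\,d\nu\le g+c_3,$$
where $\sup\emptyset=-\infty$. The function $F$ is concave, bounded above and non-decreasing in $c_3$. Since $g>\phi(1)$, symmetric two-point laws shifted by $c_1$ show that $F$ is finite near the origin. So $F$ has a supergradient $(\alpha,\beta,\kappa)$ at the origin, and $\kappa\ge0$. Testing with point masses gives
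\begin{equation}\label{hedge}
f_k(\vec z,w)\le f_{k-1}(\vec z)+\eta+\alpha w+\beta(w^2-1)+\kappa(\phi(w)-g)\qquad\text{for all }w,
\end{equation}
with $\eta=0$. Now fix $\eta>0$. By the Lipschitz property the same triple satisfies (\ref{hedge}) in a neighborhood of $\vec z$. The inequality is affine in the triple, so a partition of unity yields continuous functions $\alpha,\beta,\kappa\ge0$ of $\vec z$ (only $\kappa$ is required to be non-negative) for which (\ref{hedge}) holds everywhere.

With $\chi(t)=\max\{-1,\min\{t,1\}\}$ define
\begin{align*}
\mu&=\tfrac12(\overline\mu+\underline\mu)+\tfrac12(\overline\mu-\underline\mu)\chi(\alpha/\eta),\\
\sigma^2&=\tfrac12\big(\overline\sigma^2(\mu)+\underline\sigma^2(\mu)\big)+\tfrac12\big(\overline\sigma^2(\mu)-\underline\sigma^2(\mu)\big)\chi(\beta/\eta).
\end{align*}
These are continuous in $\vec z$, since $\overline\sigma^2(\cdot)$ and $\underline\sigma^2(\cdot)$ are Lipschitz on $[\underline\mu,\overline\mu]$ by subadditivity. For $\zeta=(X_0-\mu)/\sigma$ we have three bounds.
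\begin{itemize}
\item $\oE[\alpha\zeta]$ vanishes if $|\alpha|\ge\eta$, and otherwise is at most $\eta(\overline\mu-\underline\mu)/\underline\sigma$.
\item $\oE[\beta(\zeta^2-1)]$ vanishes if $|\beta|\ge\eta$, and otherwise is at most $\eta\overline\sigma^2/\underline\sigma^2$.
\item $\oE[\kappa(\phi(\zeta)-g)]\le0$, because $|\zeta|\le|\xi_0(\mu)|$.
\end{itemize}
Hence (\ref{hedge}) gives $\oE f_k(\vec z,\zeta)\le f_{k-1}(\vec z)+K\eta$, where $K$ depends only on $X_0$.

For $k=1,\dots,n$ in turn, let $(\mu_k,\sigma_k)$ be the value of $(\mu,\sigma)$ at $\vec z=\vec\zeta_{k-1}$. This is a normalization, and (\ref{iid}) gives $\oE f_k(\vec\zeta_k)\le\oE f_{k-1}(\vec\zeta_{k-1})+K\eta$. Sum over $k$ and take $\eta=\rho/(nK)$.

If $f$ depends only on the sum, so does each $f_k$, and the partition of unity can be taken in that one variable. \qed

\section{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T4} and their corollaries}

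We first prove Theorem \ref{T4}, in 4.1--4.4.

\medskip\noindent{\bf 4.1. Division into blocks.}
By scaling take $\lambda=1$. The function $w\mapsto we^{\sqrt w}$ is convex, so (\ref{H}) implies $v_k\le(\log2)^2<1/2$. It also implies $\E_{k-1}e^{\pm\xi_k}\le1+v_k$. Hence
\begin{equation}\label{super}
\exp(\pm M_k-V_k)\quad\text{are supermartingales.}
\end{equation}
If $T<1$, any $B$ will do. Indeed, the non-negative submartingales $\cosh M_k-1$ and $\cosh B(t)-1$, $t\le T$, have means at most $e^T-1\le2T$, and Doob's inequality gives the result.

Let $T\ge1$ and $N=\lfloor2T\rfloor+1$. Continue the sequence $\xi_k$ beyond $n$ by independent symmetric variables $\pm1/2$, which also satisfy (\ref{H}). Define bounded stopping times by $j_0=0$ and $j_m=\min\{k:V_k-V_{j_{m-1}}\ge1/2\}$. Put
$$t_m=V_{j_m},\quad\tau_m=t_m-t_{m-1},\quad\eta_m=M_{j_m}-M_{j_{m-1}},\quad\mathcal G_m=\mathcal F_{j_m}.$$
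Then $1/2\le\tau_m\le1$ and $T<t_N\le N$. By optional stopping,
\begin{equation}\label{block}
\E(\eta_m|\mathcal G_{m-1})=0,\quad\E(\eta_m^2-\tau_m|\mathcal G_{m-1})=0,\quad\E(e^{\pm\eta_m-\tau_m}|\mathcal G_{m-1})\le1.
\end{equation}

\noindent{\bf 4.2. Construction of the Wiener process.}
We construct Wiener processes $B_N,B_{N-1},\dots,B_0$ so that $B_m$ is independent of $\mathcal G_m$. Start with any $B_N$ independent of the martingale. Given $B_m$, put
$$U_m(t)=\eta_m+B_m(t-\tau_m),\qquad t\ge1.$$
Since $\eta_m$ and $\tau_m$ are $\mathcal G_m$-measurable, $U_m(1+\cdot)-U_m(1)$ is a Wiener process independent of $(\mathcal G_m,U_m(1))$. By (\ref{block}), the conditional law $\nu_m$ of $U_m(1)$ given $\mathcal G_{m-1}$ has mean $0$ and variance $1$, and
$$\int e^{\pm z}\nu_m(dz)=\E\big(e^{\pm\eta_m+(1-\tau_m)/2}\,\big|\,\mathcal G_{m-1}\big)\le e.$$
So Lemma \ref{L1} applies conditionally on $\mathcal G_{m-1}$. Define $\Delta_m$ by (\ref{Delta}) from $\nu_m$ and $U_m$, and put
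$$B_{m-1}(t)=U_m(t)+\Delta_m(t),\qquad t\ge1.$$
On $[0,1]$ let $B_{m-1}(t)$ be $tB_{m-1}(1)$ plus a new independent Brownian bridge. Conditionally on $\mathcal G_{m-1}$, the process $B_{m-1}$ is standard Wiener. It is therefore independent of $\mathcal G_{m-1}$, and the induction continues.

We take $B=B_0$. For $t\ge t_{m-1}+1$ the construction gives
$$M(t_{m-1})+B_{m-1}(t-t_{m-1})=M(t_m)+B_m(t-t_m)+\Delta_m(t-t_{m-1}).$$
Adding these identities, we obtain
\begin{equation}\label{tele}
B(t)=M(t_l)+B_l(t-t_l)+\sum_{i=1}^l\Delta_i(t-t_{i-1})
\end{equation}
for $1\le l\le N$ and $t\ge t_{l-1}+1$, and trivially for $l=0$ and $t\ge0$.

\medskip\noindent{\bf 4.3. First bounds for the errors.}
Fix $x\ge\log N>1$. We show that, outside an event of probability $Ce^{-x}$,
\begin{equation}\label{goal}
\sup_{t\le t_N}|M(t)-B(t)|\le Cx.
\end{equation}
This suffices. The assertion of the theorem is trivial for $x\le\log T$. For $x\ge1\vee\log T$ we have $\log N\le3x$, and we apply (\ref{goal}) with a large constant multiple of $x$.

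Consider the event that, for all $0\le m,q\le N$,
\begin{align}
|B_m(s)|&\le C(x+x^{1/3}s^{2/3}),\qquad s\ge0,\label{E1}\\
|M_k-M_{j_m}|&\le2x+V_k-t_m,\qquad k\ge j_m,\label{E2}\\
Q_q&\le Cx,\label{E3}
\end{align}
where $Q_q$ is formed from $B=B_0$. For fixed $m$ or $q$, each condition fails with probability at most $Ce^{-2x}$. For (\ref{E1}), sum over $j\ge0$ the bounds
$$\PP\Big(\max_{s\le2^jx}|B_m(s)|>2x\,2^{2j/3}\Big)\le2\exp(-2x\,2^{j/3}).$$
For (\ref{E2}) use (\ref{super}), and for (\ref{E3}) use Lemma \ref{L2}. Since $N\le e^x$, the whole event has probability at least $1-Ce^{-x}$. The rest of the argument takes place on this event and is deterministic.

By (\ref{E1}) and (\ref{E2}), $|U_m(s)|\le Cx^{1/3}s^{2/3}$ for $s\ge x$. Choose an absolute constant $K\ge4$ so that $|U_m(s)|\le s/4$ for $s\ge L:=Kx$. Then (\ref{Delta}) and (\ref{drift}) give
\begin{equation}\label{D1}
|\Delta_m(t)|\le Ct\int_t^\infty\frac{s+U_m^2(s)}{s^4}\,ds,\qquad t\ge L.
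\end{equation}
They also show that the factor $b$ in (\ref{Delta}) is $O((x/s)^{2/3})$ for $s\ge L$. Therefore
\begin{equation}\label{D2}
|\Delta_m(t)|+t|\Delta_m'(t)|\le C(x/t)^{2/3},\qquad t\ge L.
\end{equation}

For $t\le t_N$ let $l(t)$ be the largest $l$ with $t_l\le t-L$, or $0$ if there is none. Then $0\le t-t_{l(t)}\le L+1$. By (\ref{E1}) and (\ref{E2}), both $B_l(t-t_l)$ and $M(t)-M(t_l)$ are $O(x)$ for $l=l(t)$. So (\ref{tele}) yields
\begin{equation}\label{near}
\Big|B(t)-M(t)-\sum_{i\le l(t)}\Delta_i(t-t_{i-1})\Big|\le Cx.
\end{equation}

\noindent{\bf 4.4. Summation of the errors.}
The bound (\ref{D2}) is too weak for the sum in (\ref{near}). It does show that every $U_m$ is close to an increment of the single process $B$:
\begin{equation}\label{comp}
\big|B(t_{m-1}+s)-B(t_{m-1})-U_m(s)\big|\le Cx^{2/3}s^{1/3},\qquad s\ge L.
\end{equation}
To prove this, put $t=t_{m-1}$, $l=l(t)$ and $d_i=t-t_{i-1}$. By (\ref{tele}) with index $m$,
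$$B(t+s)=M(t)+U_m(s)+\sum_{i\le m}\Delta_i(d_i+s).$$
Together with (\ref{near}), this bounds the left side of (\ref{comp}) by
$$Cx+\sum_{l<i\le m}|\Delta_i(d_i+s)|+\sum_{i\le l}|\Delta_i(d_i+s)-\Delta_i(d_i)|.$$
The first sum has at most $2L+3$ terms, each $O(1)$ by (\ref{D2}). In the second sum the numbers $d_i\ge L$ are at least $1/2$ apart. By (\ref{D2}) it is at most
$$C\sum_{i\le l}(x/d_i)^{2/3}\,(1\wedge s/d_i)\le Cx^{2/3}s^{1/3}.$$
As $x\le s$, we get (\ref{comp}).

Now take any $t\le t_N$, and put $q=\lfloor t\rfloor$ and $d_i=t-t_{i-1}$. For $i\le l(t)$ we have $L\le d_i\le N$. If $s\ge d_i$, both $t_{i-1}$ and $t_{i-1}+s$ lie within $2s$ of $q$, so by (\ref{comp})
$$|U_i(s)|\le2\omega_q(2s)+Cx^{2/3}s^{1/3}.$$
Insert this in (\ref{D1}) and sum over $i\le l(t)$. The sum of those $d_i$ that do not exceed $s$ is at most $C(s\wedge N)^2$. Hence
\begin{align*}
\sum_{i\le l(t)}|\Delta_i(d_i)|
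&\le C\int_L^\infty\big(s+\omega_q^2(2s)+x^{4/3}s^{2/3}\big)\frac{(s\wedge N)^2}{s^4}\,ds\\
&\le C\big(\log N+Q_q+x^{4/3}L^{-1/3}\big)\le Cx.
\end{align*}
With (\ref{near}) this gives (\ref{goal}). Theorem \ref{T4} is proved. \qed

\medskip\noindent{\bf 4.5. Proof of Corollary \ref{C2}.}
As in the independent case \cite{KMT,S06}, we truncate and apply the exponential estimate. Put $\theta=y^2\delta$. If $\theta>3^{-6}$, take any $B$. By Doob's inequality, the probability that $\sup|M|$ or $\sup_{t\le T}|B(t)|$ exceeds $54y$ is at most $2T/(54y)^2\le T\delta$.

Let $\theta\le3^{-6}$. Define
$$\xi_k'=\xi_k{\bf I}(|\xi_k|\le y)-\E_{k-1}\big[\xi_k{\bf I}(|\xi_k|\le y)\big],\qquad v_k'=\E_{k-1}\xi_k'^2.$$
Then $\E_{k-1}(\xi_k-\xi_k')^2\le\theta v_k$, so $|\sqrt{v_k'}-\sqrt{v_k}|\le\sqrt{\theta v_k}$. Put $\tilde\xi_k=\xi_k'\sqrt{v_k/v_k'}$, and $\tilde\xi_k=0$ if $v_k=0$. These martingale differences have the same conditional variances $v_k$, and
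$$\E_{k-1}(\xi_k-\tilde\xi_k)^2\le4\theta v_k,\qquad|\tilde\xi_k|\le3y,\qquad\E_{k-1}|\tilde\xi_k|^p\le3^p\theta y^{p-2}v_k.$$
By Doob's inequality, the two broken lines differ by more than $4y$ with probability at most $T\delta/4$.

Let $h=\log(1/\theta)/(12p)$ and $\lambda=h/y$. Separating the event $\lambda|\tilde\xi_k|\le1/2$, we get
\begin{align*}
\E_{k-1}\big[\tilde\xi_k^2e^{\lambda|\tilde\xi_k|}\big]
&\le e^{1/2}v_k+e^{3h}(2\lambda)^{p-2}\E_{k-1}|\tilde\xi_k|^p\\
&\le\big(e^{1/2}+9\theta e^{3h}(6h)^{p-2}\big)v_k\le\big(e^{1/2}+9\sqrt\theta\big)v_k\le2v_k,
\end{align*}
because $e^{3h}(6h)^{p-2}\le e^{6ph}=\theta^{-1/2}$. Apply Theorem \ref{T4} to $\tilde\xi_k$ with $x=4\log(1/\theta)$. Here $x/\lambda=48py$ and $\lambda^2Te^{-x}=h^2\theta^3T\delta\le T\delta/2$. The result follows. \qed

\medskip\noindent{\bf 4.6. Proofs of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1}.}
We may assume $D\ne\emptyset$. Let $s_{\vec z}$ be the broken line with vertices $(k/n,(z_1+\dots+z_k)/\sqrt n)$, and put
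$$f(\vec z)=\big(1-2\,{\rm dist}(s_{\vec z},D)/\varepsilon\big)^+.$$
This function is Lipschitz, and $\oP(S_n\in D)\le\oE f(\vec\zeta_n)$. For $\vec\xi_n\in\mathcal N$ and any Wiener process $B$ on the same space, Brownian scaling gives
\begin{equation}\label{fB}
\E f(\vec\xi_n)\le\PP(B\in D^\varepsilon)+\PP\Big(\sup_{t\le n}|M(t)-B(t)|>\varepsilon\sqrt n/2\Big).
\end{equation}

For Theorem \ref{T1}, let $C_0\ge1$ be the constant of Corollary \ref{C2}. Put
$$y=\frac{\varepsilon\sqrt n}{2C_0p},\qquad\phi(z)=|z/y|^p\wedge|z/y|^2,\qquad g=2^py^{-p}\gamma_p(y).$$
We have $z^2\le1/4+2^{p-2}\phi(z)/\phi(1)$ and $\oE\xi_0^2(\mu)\ge1$. It follows that $\phi(1)\le g/3$, so (\ref{slater}) holds. By Corollary \ref{C2}, the last term in (\ref{fB}) can be made at most $ng$. Lemma \ref{L3} with $\rho=ng$ now gives
$$\oP(S_n\in D)-\PP(B\in D^\varepsilon)\le2ng\le\frac{2(4C_0p)^p\,\gamma_p(\varepsilon\sqrt n)}{n^{(p-2)/2}\varepsilon^p}.$$

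For Theorem \ref{T2}, take $\phi(z)=(\lambda/2)|z|^3e^{\lambda|z|/2}$ and $g=1$. By (\ref{sakh}), $\oE\phi(\xi_0(\mu))\le1/2$. Since $\phi$ is a convex increasing function of $z^2$ and $\oE\xi_0^2(\mu)\ge1$, also $\phi(1)\le1/2$. So (\ref{slater}) holds. The inequality $e^a\le1+ae^a$ shows that every sequence in $\mathcal N$ satisfies (\ref{H}) with $\lambda/2$ in place of $\lambda$. By Theorem \ref{T4}, the last term in (\ref{fB}) can be made at most $\lambda^2ne^{-x}/4$ when $\varepsilon=Cx/(\lambda\sqrt n)$. Apply Lemma \ref{L3} with $\rho=\lambda^2ne^{-x}/2$.

Finally, let $\varepsilon$ be the right side of (\ref{Pi1}), with the constant $C\ge1$ of Theorem \ref{T1}. If $\varepsilon\ge1$ there is nothing to prove. Otherwise $\gamma_p(\varepsilon\sqrt n)\le\gamma_p(\sqrt n)$, and the bound in Theorem \ref{T1} is at most $\varepsilon$. For (\ref{Pi2}), take $x=3\log(2+\lambda\sqrt n)$ in Theorem \ref{T2}. \qed

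\medskip\noindent{\bf 4.7. Sharpness.}
Remark \ref{R1} follows from classical examples, of the kind found in \cite{KMT,S89}. In both, $X_0$ is symmetric with variance $1$, so $\mu_k=0$ and $\sigma_k=1$ are forced.

Fix $p>2$ and let $r=n^{3/(2p+2)}$. Let $|X_0|$ equal $r$ with probability $r^{-p}/2$, and a suitable constant not exceeding $1$ otherwise. Then $\gamma_p\le2$. Let $D$ consist of the paths having an increment of size at least $r/\sqrt n$ over some interval $[(k-1)/n,k/n]$. With $\varepsilon=r/(4\sqrt n)$,
$$\PP(S_n\in D)\sim nr^{-p}/2=2\varepsilon,\qquad\PP(B\in D^\varepsilon)\le n\PP(|Z|>r/2)=o(\varepsilon).$$
Hence $\overline\Pi\ge\frac14n^{-(p-2)/(2p+2)}$ for large $n$.

Next let $X_0=\pm1$, and let $D$ be the set of paths with Lipschitz constant at most $\sqrt n$, so that $S_n\in D$. Put $m=\lfloor(\log n)/4\rfloor$ and $\varepsilon=m/(2\sqrt n)$. If $B\in D^\varepsilon$, all its increments over intervals of length $m/n$ are less than $2m/\sqrt n$ in size. So, for large $n$,
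$$\PP(B\in D^\varepsilon)\le\PP(|Z|<2\sqrt m)^{\lfloor n/m\rfloor}\le(1-e^{-3m})^{\lfloor n/m\rfloor}\to0.$$
Thus $\overline\Pi\ge c\log n/\sqrt n$, which matches (\ref{Pi2}). Here $\gamma_p=1$, and the choice $p=\log n$ shows that the factor $p$ in (\ref{Pi1}) is needed.

\section{Proof of Theorem \ref{T3}}

{\bf 5.1. The estimate for martingales.}
Write $G_n=\sqrt nZ$. We combine the Lindeberg method with induction on $n$, as Bolthausen \cite{Bo} did for the Kolmogorov distance. For a general set, the main error is absorbed by enlarging the set.

\begin{lem}\label{L4}
There is an absolute constant $K$ with the following property. If $v_k=1$ and $\E_{k-1}|\xi_k|^3\le g$ for all $k$, then for every Borel set $A$
$$\PP(M_n\in A)\le\PP(G_n\in A^{6y})+Kg/\sqrt n,\qquad y=Kg\log(n+1).$$
\end{lem}
{\bf Proof.} We take $K\ge2$, so that $y\ge1$. The constants $C$ below do not depend on $K$. Assume the assertion for all smaller positive $n$, and let $A\neq\emptyset$.

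Add to $A^y$ all bounded components of its complement of length at most $4y$, and call the result $A'$. The components of $A'$ have length at least $2y$, the gaps between them are longer than $4y$, and every point of $A'$ is within $3y$ of $A$. We may assume that the boundary $J$ of $A'$ is non-empty, since otherwise $A^{6y}=\R$.

For $e\in J$ let $I_e$ be the open interval of points on the outer side of $e$ at distance between $y$ and $2y$ from it. These intervals are disjoint; let $I$ be their union. Let $h$ be the convolution of ${\bf I}_{A'}$ with a fixed smooth density on $[-1,1]$, rescaled to $[-y,y]$. Then
\begin{equation}\label{sand}
{\bf I}_A\le h,\qquad h+{\bf I}_I\le{\bf I}_{A^{6y}}.
\end{equation}

Put $h_t(x)=\E h(x+\sqrt tZ)$, $s_t=y+\sqrt t$ and $d(x)={\rm dist}(x,J)$. We have $h_t={\bf I}_{A'}*k_t$, where $k_t$ is the convolution of the two smoothing laws. Differentiating the one with the larger scale shows that $\int(s_t+|w|)^j|k_t^{(j)}(w)|\,dw\le C$ for $j=1,2,3$. Also $\int k_t^{(j)}=0$, and ${\bf I}_{A'}$ is constant within distance $d(x)$ of $x$. Hence $|h_t^{(j)}(x)|\le C(s_t+d(x))^{-j}$, and therefore
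$$\big|h_t(x+z)-h_t(x)-zh_t'(x)-z^2h_t''(x)/2\big|\le C|z|^3(s_t+d(x))^{-3}.$$
Indeed, for $|z|\le(s_t+d(x))/2$ this is Taylor's formula, and for larger $|z|$ the terms can be bounded separately. With $Z$ independent of the martingale, we obtain
\begin{align}
\E h(M_n)-\E h(G_n)&=\sum_{k=1}^n\E\big[h_{n-k}(M_k)-h_{n-k}(M_{k-1}+Z)\big]\label{lind}\\
&\le Cg\sum_{k=1}^n\E\big(s_{n-k}+d(M_{k-1})\big)^{-3}.\nonumber
\end{align}

The terms of the last sum with $k-1<n/2$ add up to at most $C/\sqrt n$. For the others, apply the induction hypothesis to the sets $\{d\le r\}$ and integrate against $3(s+r)^{-4}dr$, where $s=s_{n-k}$. We have $s+(d-6y)^+\ge(s+d)/7$, and the density of $G_{k-1}$ is at most $\sqrt2$ times the density $\varphi_n$ of $G_n$. So
$$\E\big(s+d(M_{k-1})\big)^{-3}\le C\,\E\big(s+d(G_n)\big)^{-3}+CKg\,s^{-3}/\sqrt n.$$
Now use $\sum_{t\ge0}(u+\sqrt t)^{-3}\le C/u$ for $u\ge1$, and $Kg/y\le1/\log2$. This gives
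\begin{equation}\label{mid}
\E h(M_n)-\E h(G_n)\le\frac{Cg}{\sqrt n}+Cg\,\E\frac1{y+d(G_n)}.
\end{equation}

Let $r(x)=n/(\sqrt n+|x|)$. The set where $y+d(x)\ge r(x)$ contributes at most $\E[1/r(G_n)]\le2/\sqrt n$ to the last expectation. For any other $x$, let $e\in J$ be a nearest point. Then $|x-e|\le\sqrt n$. Every $x'\in I_e$ satisfies $|x'-x|\le2r(x)$, and hence $x'^2-x^2\le8n$. Thus $\varphi_n(x)\le C\,\PP(G_n\in I_e)/y$. Integrating $1/(y+|x-e|)$ over $|x-e|\le\sqrt n$ and summing over $e$, we find that these $x$ contribute at most $Cy^{-1}\log(n+1)\,\PP(G_n\in I)$. So (\ref{mid}) becomes
$$\E h(M_n)\le\E h(G_n)+\frac CK\,\PP(G_n\in I)+\frac{Cg}{\sqrt n}.$$
For $K\ge C$ the assertion follows from (\ref{sand}). When $n=1$ the induction hypothesis is not used. \qed

\medskip\noindent{\bf 5.2. The upper bound.}
Apply Lemma \ref{L3} with $\phi(z)=|z|^3$, $g=2\gamma_3\ge2$, $\rho=1/\sqrt n$ and
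$$f(\vec z)=\big(1-{\rm dist}(z_1+\dots+z_n,\sqrt nA)\big)^+.$$
The normalization is Markov. Lemma \ref{L4}, applied to the open set $(\sqrt nA)^1$, gives the first assertion of Theorem \ref{T3}.

\medskip\noindent{\bf 5.3. The lower bound.}
The idea of steering the third moments comes from Bolthausen's example \cite{Bo}. Let $\nu_+=\frac45\delta_{-1/2}+\frac15\delta_2$, and let $\nu_-$ be its reflection. These laws have mean $0$, variance $1$ and third moments $\pm3/2$.

Let $X_k$ be the coordinates on $\{\pm1/2,\pm2\}^{\mathbb N}$, let $X_0=X_1$, and let $\mathcal H$ consist of the functions of finitely many coordinates. Define $\oE$ as the supremum of expectations over all laws under which, given any past, the next coordinate has law $\nu_+$ or $\nu_-$. Then (\ref{iid}) holds by backward induction. The only normalization is $\mu_k=0$, $\sigma_k=1$.

Put $M_k=X_1+\dots+X_k$, $m=\sqrt n$ and $h_t(x)=\PP(\sqrt{m+t}\,Z\le x)$. Let $\PP$ be a law from our family under which the conditional third moment of $X_k$ has the sign of $h_{n-k}'''(M_{k-1})$. The identity in (\ref{lind}) and Taylor's formula of fourth order give
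$$\E h_0(M_n)-\E h_0(G_n)\ge\frac14\sum_{k=1}^n\E|h_{n-k}'''(M_{k-1})|-C\sum_{t\ge0}(m+t)^{-2}.$$
The subtracted term is $O(1/\sqrt n)$. We have $|h_t'''(x)|\ge c(m+t)^{-3/2}$ for $|x|\le\sqrt{m+t}/2$. If $t=n-k\le n/2-1$ and $n$ is large, Lemma \ref{L4} applied to the complement of this interval shows that
$$\PP\big(|M_{k-1}|\le\sqrt{m+t}/2\big)\ge c\sqrt{(m+t)/n}.$$
Therefore, for large $n$,
$$\E h_0(M_n)-\E h_0(G_n)\ge\frac c{\sqrt n}\sum_{0\le t\le n/2-1}\frac1{m+t}-\frac C{\sqrt n}\ge\frac{c\log n}{\sqrt n}.$$
The function $h_0$ is a mixture of indicators of half-lines. So some half-line $A$ satisfies $\oP(W_{n,n}\in A)-\PP(Z\in A)\ge c\log n/\sqrt n$. Since $\PP(Z\in A^\varepsilon)\le\PP(Z\in A)+\varepsilon$, we conclude that $\overline\pi(W_{n,n},Z)\ge c\log n/\sqrt n$. \qed

\end{document}
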